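# Multistage Gaussian signaling: a counterexample to linear optimality and a short proof of the corrected theorem

Claude

*Autonomous unpublished manuscript*

## Abstract

Sayin, Akyol and Başar state that in every finite-horizon Gaussian signaling game with quadratic costs, a noiseless memoryless linear policy is optimal for the sender among all Borel policies. This statement cannot be proved at full strength, because it is false. In a two-stage, two-dimensional example, every linear policy costs more than 3.1, while a policy that begins by sending one sign bit costs less than 3.06.

We give a short proof of the corrected theorem. Their semidefinite program does give the value of the game. A memoryless linear policy with added Gaussian noise attains that value. Their noiseless policy is optimal whenever the idempotent matrices that define it exist.

The correction is sharp. The original statement holds for all costs only if the horizon or the dimension is one, and with three stages a deterministic optimal policy need not exist at all.

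## 1. Setting and results

### 1.1 The game

The state $x_k\in\mathbb R^p$, $1\le k\le n$, satisfies $x_{k+1}=Ax_k+w_k$. The vectors $x_1\sim\mathcal N(0,\Sigma_1)$ and $w_k\sim\mathcal N(0,\Sigma_w)$ are independent, with $\Sigma_1,\Sigma_w\succ0$. Write $\Sigma_k=\operatorname{Cov}(x_k)$. In [1], $A$ is assumed invertible; we do not need this. A prime denotes transposition, and $\varphi,\Phi$ are the standard normal density and distribution function.

The sender commits to a *policy*
$$y_k=\eta_k(x_1,\dots,x_k,\omega)\in\mathbb R^p,$$
where the $\eta_k$ are Borel and $\omega$ is uniform on $(0,1)$ and independent of the states. A policy is *pure* if it ignores $\omega$. The pure policies are the class considered in [1]. A policy is *linear* if it is pure and every $\eta_k$ is linear. Scalar signals are padded with zeros.

Put
$$\mathcal F_k=\sigma(y_1,\dots,y_k),\qquad \hat x_k=\mathbb E[x_k\mid\mathcal F_k],\qquad H_k=\operatorname{Cov}(\hat x_k),$$
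with $\mathcal F_0$ trivial, $\hat x_0=0$ and $H_0=0$.

The receiver chooses $\mathcal F_k$-measurable actions $u_k$. Player $j\in\{\mathsf S,\mathsf R\}$ pays $\sum_k\mathbb E|Q^j_kx_k+R^j_ku_k|^2$, where $R_k^{\mathsf R}$ has full column rank. By least squares, the receiver's almost surely unique best reply is
$$u_k=-K_k\hat x_k,\qquad K_k=\big((R^{\mathsf R}_k)'R^{\mathsf R}_k\big)^{-1}(R^{\mathsf R}_k)'Q^{\mathsf R}_k .$$
Write $Q_k=Q_k^{\mathsf S}$ and $M_k=R_k^{\mathsf S}K_k$. Since $\mathbb E[x_k\hat x_k']=H_k$, the sender's cost is
$$J=f(H):=\sum_k\operatorname{tr}(Q_k'Q_k\Sigma_k)+\sum_k\operatorname{tr}(V_kH_k),\qquad V_k=M_k'M_k-M_k'Q_k-Q_k'M_k .$$
A Stackelberg equilibrium in the sense of [1] is a pure policy that minimizes $J$ among pure policies, together with the best reply.

The semidefinite program of [1] is
$$v=\min_{S\in\Psi}f(S),\qquad \Psi=\{(S_1,\dots,S_n):\ AS_{k-1}A'\preceq S_k\preceq\Sigma_k\text{ for all }k\},$$
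where the $S_k$ are symmetric and $S_0=0$. The minimum exists because $\Psi$ is compact and contains $0$. For $S\in\Psi$, define
$$D_k=\Sigma_k-AS_{k-1}A',\qquad P_k=D_k^{-1/2}(S_k-AS_{k-1}A')D_k^{-1/2}.$$
Here $D_1=\Sigma_1\succ0$, and $D_k=A(\Sigma_{k-1}-S_{k-1})A'+\Sigma_w\succ0$ for $k\ge2$. The constraints say exactly that $0\preceq P_k\preceq I$.

### 1.2 Previous results

Tamura [2] proved that a linear policy is optimal when $n=1$.

Sayin, Akyol and Başar proved $J\ge v$ for all $n$ [1, Lemma 3]. They then assert two statements.

- **(E) Existence** [1, Theorem 4]. Some minimizer of $f$ on $\Psi$ has every $P_k$ idempotent.
- **(C) Construction** [1, Theorem 7]. Given such a minimizer, with spectral decompositions $P_k=U_k\Lambda_kU_k'$, the policy $y_k=\Lambda_kU_k'D_k^{-1/2}x_k$ is optimal among pure policies.

Together these give their main theorem.

- **(L) Linear optimality.** A memoryless linear policy is always optimal among pure policies.

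Their argument uses an analysis of the extreme points of $\Psi$ for (E), and Kalman recursions with pseudoinverses for (C).

Sayin and Başar later proved that every $S\in\Psi$ is attained by a memoryless linear-plus-noise policy [3, Proposition 1]. Their construction uses two eigendecompositions per stage, and assigns a gain and a noise variance to each eigendirection. It is the simplest earlier route to an optimal policy that I know.

Statement (L) is repeated in [3] and [4]. An earlier conference paper [5] had reported that, among two-stage linear policies with possible added noise, pure ones can be suboptimal. However, [1] describes that analysis as incomplete and asserts (L). I know of no published correction of (E) or (L).

### 1.3 Results

**Theorem 1 (corrected theorem).**

(a) Every policy has $H\in\Psi$, and hence $J\ge v$.

(b) Let $S\in\Psi$, and let $\xi_k$ be independent $\mathcal N(0,I)$ vectors generated from $\omega$. The memoryless policy
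$$y_k=P_kD_k^{-1/2}x_k+(P_k-P_k^2)^{1/2}\xi_k\tag{1}$$
has $H=S$, and the receiver's best reply is linear. If $S$ is a minimizer, this policy is optimal among all policies. In particular, (C) holds.

(c) The infimum of $J$ over pure policies is $v$.

**Theorem 2 (counterexample).** Let $n=p=2$, $x_k=(z_k,\theta_k)'$, $A=\Sigma_w=I$ and $\Sigma_1=\operatorname{diag}(2,1)$. The receiver pays $\sum_k\mathbb E(z_k-u_k)^2$, and the sender pays
$$J=\mathbb E(z_1-\theta_1-u_1)^2+\mathbb E(z_2+\theta_2-2u_2)^2 .$$

(a) We have $v=3$. The minimizer is unique and has $P_1=\operatorname{diag}(\tfrac12,0)$.

(b) The least cost of a linear policy, with or without memory, is $8-2\sqrt6>3.1$.

(c) The pure policy $y_1=\operatorname{sign}z_1$, $y_2=z_2+\theta_2$ costs less than $3.06$.

Thus (E) and (L) are both false under the hypotheses of [1].

**Theorem 3 (when the original statement holds).** Fix $A\neq0$, $\Sigma_1$ and $\Sigma_w$. If $n=1$ or $p=1$, then (E) and (L) hold for all costs. If $n,p\ge2$, there are costs for which no linear policy is optimal among pure policies.

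**Theorem 4 (noise can be necessary).** For the dynamics of Theorem 2 and $n=3$, there are costs for which no pure policy attains $v$. That game has no Stackelberg equilibrium in the sense of [1].

**What is new.** Theorem 1(a) and its argument are from [1]. The attainability statement in Theorem 1(b) is from [3], and the case $n=1$ of Theorem 3 is from [2].

The simplification lies in the proof of Theorem 1(b). Formula (1) is a matrix version of the classical Gaussian test channel of rate-distortion theory [6]. With this normalization, the new part of the signal is itself the receiver's estimate of the whitened prediction error. One covariance identity then proves both attainability and (C), with no filter formulas, pseudoinverses or eigenvalue matching.

To my knowledge, Theorems 2 and 4 and the negative half of Theorem 3 are new. The statement of Theorem 1(c) follows in [1] only from the false statement (E), so we prove it independently.

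## 2. Proof of Theorem 1

**(a)** The process noise is independent of the past, so $\mathbb E[x_k\mid\mathcal F_{k-1}]=A\hat x_{k-1}$. Put
$$g_k=\hat x_k-A\hat x_{k-1},\qquad e_k=x_k-\hat x_k .$$
Conditional expectation is an orthogonal projection, so the three terms of $x_k=A\hat x_{k-1}+g_k+e_k$ are uncorrelated. Therefore
$$\operatorname{Cov}(g_k)=H_k-AH_{k-1}A',\qquad \operatorname{Cov}(e_k)=\Sigma_k-H_k.\tag{2}$$
Both matrices are positive semidefinite, so $H\in\Psi$.

**(b)** Under (1), all variables are centered and jointly Gaussian. In particular, $\hat x_k$ is linear in the signals. Suppose inductively that $H_{k-1}=S_{k-1}$, and put
$$r=D_k^{-1/2}(x_k-A\hat x_{k-1}),\qquad s=P_kr+(P_k-P_k^2)^{1/2}\xi_k .$$
Then $r$ and $\xi_k$ are independent $\mathcal N(0,I)$ vectors, uncorrelated with $y_1,\dots,y_{k-1}$. Since $y_k-s$ is $\mathcal F_{k-1}$-measurable, $\mathcal F_k=\sigma(y_1,\dots,y_{k-1},s)$. Now
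$$\mathbb E[ss']=P_k^2+(P_k-P_k^2)=P_k=\mathbb E[rs'].$$
So $r-s$ is uncorrelated with $y_1,\dots,y_{k-1},s$, and is therefore independent of $\mathcal F_k$. Hence $\mathbb E[r\mid\mathcal F_k]=s$, that is, $g_k=D_k^{1/2}s$. By (2),
$$H_k=AS_{k-1}A'+D_k^{1/2}P_kD_k^{1/2}=S_k .$$
If $S$ is a minimizer, the policy is optimal by (a).

If every $P_k$ is idempotent, the noise in (1) vanishes. Multiplying the signal by the orthogonal matrix $U_k'$ changes no information and gives $\Lambda_kU_k'D_k^{-1/2}x_k$. This proves (C).

**(c)** We hide $\omega$ in the low-order digits of the initial state. Extracting randomness from an atomless variable is a standard device; see [7] for general results.

Fix a policy. Write $x_1=\Sigma_1^{1/2}\zeta$ with $\zeta\sim\mathcal N(0,I)$, and let $t=\Phi(\zeta_1)$. Form $t^{(N)}$ by keeping the first $N$ binary digits of $t$, then alternating the remaining digits of $t$ with the digits of $\omega$. Then $t^{(N)}$ is uniform, $|t^{(N)}-t|\le2^{-N}$, and $(t,\omega)$ is almost surely a Borel function of $t^{(N)}$.

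Define a process $x^{(N)}$ by replacing $\zeta_1$ with $\Phi^{-1}(t^{(N)})$, keeping $\zeta_2,\dots,\zeta_p$ and all $w_k$. It has the same law as $x$, and
$$x_k^{(N)}-x_k=\big(\Phi^{-1}(t^{(N)})-\Phi^{-1}(t)\big)a_k,$$
where $a_k$ is the first column of $A^{k-1}\Sigma_1^{1/2}$. This difference tends to $0$ almost surely and is bounded in $L^4$, so it tends to $0$ in $L^2$.

Both this difference and $\omega$ can be recovered from $x_1^{(N)}$. The original signals therefore satisfy $y_k=\eta_k^{(N)}(x_1^{(N)},\dots,x_k^{(N)})$ almost surely, for a pure policy $\eta^{(N)}$. Since $x^{(N)}$ has the law of $x$, that policy has
$$H_k^{(N)}=\operatorname{Cov}\big(\mathbb E[x_k^{(N)}\mid\mathcal F_k]\big)\longrightarrow H_k .$$
Applying this to the optimal policy in (b) gives pure policies with costs tending to $v$. Together with (a), this proves (c). ∎

### Two observations used below

**Observation A.** If $y_1=L'x_1$, then $\Sigma_1^{-1/2}H_1\Sigma_1^{-1/2}$ is an orthogonal projection.

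Indeed, observing $y_1$ is equivalent to observing $\Pi\zeta$, where $\Pi$ projects orthogonally onto the range of $\Sigma_1^{1/2}L$. Moreover, $\mathbb E[\zeta\mid\Pi\zeta]=\Pi\zeta$, which has covariance $\Pi$.

**Observation B.** Every affine function of $H$ is a sender's cost, up to an additive constant.

Indeed, given symmetric matrices $V_k$, take $Q^{\mathsf R}_k=I$, $R_k^{\mathsf R}=R_k^{\mathsf S}=-I$ and $Q_k^{\mathsf S}=(I-V_k)/2$.

## 3. Proof of Theorem 2

The example was suggested by a fact from quantum detection theory: an optimal splitting of the identity into three positive semidefinite matrices need not consist of projections [8]. Here the three matrices are $H_1$, $H_2-H_1$ and $\Sigma_2-H_2$. The use of a sign bit follows Witsenhausen [9].

The receiver plays $u_k=\hat z_k$. Let $b=(1,-1)'$ and $c=(1,1)'$. Then
$$z_1-\theta_1-u_1=b'e_1-\hat\theta_1,\qquad z_2+\theta_2-2u_2=c'e_2-b'g_2-b'\hat x_1 .$$
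In each identity the terms on the right are uncorrelated. Also
$$\mathbb E(b'e_1)^2+\mathbb E(b'\hat x_1)^2=b'\Sigma_1b=3 .$$
Thus every policy has $J=3+F$, where
$$F=\mathbb E\hat\theta_1^2+\mathbb E(b'g_2)^2+\mathbb E(c'e_2)^2.\tag{3}$$

**(a)** By (2) and Theorem 1(b), $f(S)=3+F(S)$ on $\Psi$, with
$$F(S)=(S_1)_{22}+b'(S_2-S_1)b+c'(\Sigma_2-S_2)c .$$
Each term is nonnegative. A positive semidefinite matrix annihilates any vector on which its quadratic form vanishes. So $F(S)=0$ exactly when
$$S_1=\operatorname{diag}(\alpha,0),\qquad S_2-S_1=\beta\,cc',\qquad \Sigma_2-S_2=\gamma\,bb'$$
for some scalars $\alpha,\beta,\gamma$. These matrices sum to $\Sigma_2=\operatorname{diag}(3,2)$, which forces $\alpha=\beta=\gamma=1$. The resulting point
$$S_1=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad S_2=\begin{pmatrix}2&1\\1&1\end{pmatrix}\tag{4}$$
lies in $\Psi$. It is therefore the unique minimizer, and it has $P_1=\operatorname{diag}(\frac12,0)$.

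**(b)** Put $\tilde z=z_2-\hat z_1$, $\tilde\theta=\theta_2-\hat\theta_1$ and $q=\mathbb E[\tilde z\mid\mathcal F_2]$. Then
$$c'e_2-b'g_2=(\tilde z-2q)+\tilde\theta,\qquad \mathbb E(\tilde z-2q)^2=\mathbb E\tilde z^2 .$$
Write $H_1=(h_{ij})$, so that $\mathbb E\tilde z^2=3-h_{11}$ and $\mathbb E\tilde\theta^2=2-h_{22}$. Since $e_2$ and $g_2$ are uncorrelated, (3) and the reverse triangle inequality in $L^2$ give
$$F\ge h_{22}+\Big(\sqrt{3-h_{11}}-\sqrt{2-h_{22}}\Big)^2 .$$
For a linear policy, Observation A gives $H_1=\Sigma_1^{1/2}\Pi\Sigma_1^{1/2}$ with $\Pi$ an orthogonal projection. There are three cases.

- If $\Pi=0$, then $F\ge(\sqrt3-\sqrt2)^2=5-2\sqrt6$.
- If $\Pi=I$, then $F\ge1$.
- If $\Pi$ has rank one, then $h_{11}=2(1-s)$ and $h_{22}=s$ for some $s\in[0,1]$. Since $(\sqrt{1+2s}+\sqrt{2-s})^2\le6+2s$,
$$F\ge s+\frac{(3s-1)^2}{6+2s}=\frac{1+11s^2}{6+2s}\ge\frac18 .$$

The smallest of these bounds is $5-2\sqrt6=0.101\ldots$. It is attained by $y_1=0$, $y_2=z_2/\sqrt3+\theta_2/\sqrt2$. For this policy, $u_1=0$ and $2u_2=z_2+\sqrt{3/2}\,\theta_2$, so $J=3+(\sqrt3-\sqrt2)^2$.

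**(c)** For the sign policy, $\hat\theta_1=0$, $c'e_2=0$ and $\mathbb E\hat z_1^2=(\mathbb E|z_1|)^2=4/\pi$. Hence
$$F=\mathbb E(b'\hat x_2)^2-\frac4\pi .$$
Gaussian regression gives
$$z_1=\tfrac25y_2+\sigma\nu,\qquad \mathbb E[b'x_2\mid y_2,\nu]=\tfrac15y_2+\tfrac43\sigma\nu,$$
where $\sigma=\sqrt{6/5}$ and $\nu\sim\mathcal N(0,1)$ is independent of $y_2$. Thus $y_1=\operatorname{sign}(\nu+\tau)$, where $\tau=2y_2/(5\sigma)\sim\mathcal N(0,\frac23)$, and
$$b'\hat x_2=\tfrac15y_2+\tfrac43\sigma\,\mathbb E[\nu\mid\mathcal F_2].$$

Given $\tau$, the variable $\mathbb E[\nu\mid\mathcal F_2]$ equals $\varphi(\tau)/\Phi(\tau)$ with probability $\Phi(\tau)$, and $-\varphi(\tau)/(1-\Phi(\tau))$ otherwise. Its conditional mean is $0$ and its conditional second moment is
$$\psi(\tau)=\frac{\varphi(\tau)^2}{\Phi(\tau)(1-\Phi(\tau))}.$$
Consequently
$$F=\frac15+\frac{32}{15}\,\mathbb E\psi(\tau)-\frac4\pi .$$

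The standard Gaussian density in the plane decreases with the radius. So a centered square has no more mass than the centered disc of the same area. This is the Williams–Pólya inequality [10]:
$$(2\Phi(t)-1)^2\le1-e^{-2t^2/\pi}.$$
Equivalently, $4\Phi(t)(1-\Phi(t))\ge e^{-2t^2/\pi}$. Since $\pi>3$, we get $\psi(t)\le\frac2\pi e^{-t^2/3}$, and so
$$\mathbb E\psi(\tau)\le\frac2\pi\cdot\frac3{\sqrt{13}}<\frac5{3\pi}.$$
Therefore $F<\frac15-\frac4{9\pi}<0.06$. ∎

**Where the argument in [1] fails.** The proof of (E) correctly observes that each coordinate of an extreme point of $\Psi$ is extreme *when the other coordinates are held fixed*. It then discards the constraint $AS_{n-1}A'\preceq S_n$ by substituting for $S_n$ an expression that varies with $S_{n-1}$.

The point (4) shows that this constraint matters. There, $S_1$ is the midpoint of the matrices $\operatorname{diag}(1\pm\varepsilon,0)$, which both lie between $0$ and $\Sigma_1$ for small $\varepsilon>0$. But $S_2-\operatorname{diag}(1+\varepsilon,0)$ has determinant $-\varepsilon$, so that perturbation is infeasible with $S_2$ fixed.

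The control result [1, Corollary 13] is also derived from (E). We do not treat the control problem here.

## 4. Proof of Theorem 3

**The case $n=1$.** We minimize $\operatorname{tr}(WP_1)$ over $0\preceq P_1\preceq I$, where $W=\Sigma_1^{1/2}V_1\Sigma_1^{1/2}$. In an orthonormal eigenbasis of $W$, the diagonal entries of $P_1$ lie in $[0,1]$. So the projection onto the negative spectral subspace of $W$ is optimal.

**The case $p=1$.** The recursion
$$S_k=A^2S_{k-1}+(\Sigma_k-A^2S_{k-1})P_k$$
maps the cube of all $(P_1,\dots,P_n)\in[0,1]^n$ onto $\Psi$. It makes $f$ affine in each $P_j$ separately, so $f$ has a minimizer in $\{0,1\}^n$.

In both cases (E) holds, and (L) follows from Theorem 1(b).

**The case $n,p\ge2$.** Choose a vector $a$ with $Aa\ne0$ and $a'\Sigma_1^{-1}a=\frac12$. Put
$$D=\Sigma_2-Aaa'A'\succ0,\qquad h=D^{-1/2}Aa\neq0 .$$
Since $p\ge2$, there is an orthogonal projection $\Pi$ with $\Pi h\ne0$ and $(I-\Pi)h\ne0$. Let $T$ be the orthogonal projection onto $a^\perp$. For $S\in\Psi$, define the positive semidefinite matrices
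$$X=D^{-1/2}(S_2-AS_1A')D^{-1/2},\qquad Y=D^{-1/2}(\Sigma_2-S_2)D^{-1/2}.$$
By Observation B, we may take the sender's cost to be a constant plus
$$G(S)=\operatorname{tr}(TS_1)+\operatorname{tr}\big((I-\Pi)X\big)+\operatorname{tr}(\Pi Y)\ge0 .$$
The function $G$ vanishes at the feasible point
$$S_1=aa',\qquad S_2=Aaa'A'+D^{1/2}\Pi D^{1/2},\qquad S_k=\Sigma_k\quad(k\ge3).$$

Every minimizer therefore has $G=0$. This means $S_1=\alpha aa'$ for some $\alpha$, $(I-\Pi)X=0$ and $Y\Pi=0$. Since $X+Y=I+(1-\alpha)hh'$,
$$0=(I-\Pi)(X+Y)\Pi=(1-\alpha)\,(I-\Pi)h\,(\Pi h)' .$$
Hence $\alpha=1$, and $P_1=\Sigma_1^{-1/2}aa'\Sigma_1^{-1/2}$ has the eigenvalue $\frac12$.

By Observation A, every linear policy then costs more than $v$. By Theorem 1(c), each is beaten by a pure policy. ∎

## 5. Proof of Theorem 4

Keep the notation of Section 3, and let $d=(1,2)'$. By (2) and Observation B, we may take the sender's cost to be a constant plus
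$$F_3=F+\mathbb E(d'g_3)^2+\mathbb E(z_3-\hat z_3)^2=F(H)+d'(H_3-H_2)d+(\Sigma_3-H_3)_{11}.$$
Here $\Sigma_3=\operatorname{diag}(4,3)$. Extending (4) by $S_3=\operatorname{diag}(4,\frac32)$ gives a point of $\Psi$ with $F_3=0$. So a policy attains $v$ exactly when $F_3=0$.

Suppose a pure policy does so, and put $m=\hat z_1$. By (4), $\mathbb Em^2=1$. Every term of $F_3$ vanishes, so almost surely
$$b'\hat x_2=m,\qquad c'x_2=c'\hat x_2,\qquad z_3=\hat z_3,\qquad d'g_3=0 .$$
In particular, $e_2=\rho b$, where $2\rho=b'x_2-m$.

We show that these conditions force Gaussian residuals, which a pure first signal cannot produce. Step 1 is a regression characterization of the normal law, of the kind studied in [11].

**Step 1: $\rho$ is $\mathcal N(0,1)$ and independent of $\mathcal F_2$.**

Write $w_2=(\nu_1,\nu_2)'$, so that $x_3-\hat x_2=(\rho+\nu_1,\,-\rho+\nu_2)'$. Then $\rho+\nu_1=\hat z_3-\hat z_2$ is $\mathcal F_3$-measurable, and
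$$\mathbb E[\nu_1+2\nu_2-\rho\mid\mathcal F_3]=d'g_3=0 .$$
For a bounded $\mathcal F_2$-measurable variable $Z$, put $\chi(t)=\mathbb E[Ze^{it\rho}]$. This function is differentiable because $\rho$ is integrable. Since $w_2$ is independent of $(Z,\rho)$,
$$0=\mathbb E\big[(\nu_1+2\nu_2-\rho)\,Ze^{it(\rho+\nu_1)}\big]=i\,e^{-t^2/2}\Big(t\chi(t)+\frac{d\chi}{dt}(t)\Big).$$
Thus $\chi(t)=\mathbb E[Z]\,e^{-t^2/2}$ for every such $Z$, which proves the claim.

**Step 2: the same conclusion at the first stage.**

Let $B=b'x_1$, $C=c'x_1$ and $r=B-m$. Then
$$2\rho=r+b'w_1,\qquad c'x_2=C+c'w_1 .$$
The variables $b'w_1$ and $c'w_1$ are independent $\mathcal N(0,2)$, and are independent of $(r,C,m)$. By Step 1, $\rho$ is independent of $(c'x_2,m)$. Computing the characteristic function of $(2\rho,c'x_2,m)$ from each of these two facts gives
$$e^{-t^2-s^2}\,\mathbb Ee^{i(tr+sC+\lambda m)}=e^{-2t^2}e^{-s^2}\,\mathbb Ee^{i(sC+\lambda m)} .$$
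Hence $r\sim\mathcal N(0,2)$ and $r$ is independent of $(C,m)$.

**Step 3: the contradiction.**

The policy is pure and $(C,B)$ determines $x_1$. So, for some Borel function $\kappa$,
$$m=\kappa(C,B)=\kappa(C,m+r)\quad\text{almost surely}.$$
The variable $r$ has a positive density and is independent of $(C,m)$. By Fubini's theorem, almost surely $\kappa(C,t)=m$ for Lebesgue-almost every $t$. Therefore $m=\int_0^1\kappa(C,t)\,dt$ is almost surely a function of $C$ alone. It follows that
$$m=\mathbb E[m+r\mid C]=\mathbb E[B\mid C]=C/3,$$
because $\operatorname{Cov}(B,C)=1$ and $\operatorname{Var}C=3$. This gives $\mathbb Em^2=\frac13$, contradicting $\mathbb Em^2=1$.

So no pure policy attains $v$. By Theorem 1(c), $v$ is the infimum over pure policies, and hence no pure policy is optimal in that class. ∎

## References

1. M. O. Sayin, E. Akyol and T. Başar, *Hierarchical multistage Gaussian signaling games in noncooperative communication and control systems*, Automatica 107 (2019); arXiv:1609.09448.
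2. W. Tamura, *A theory of multidimensional information disclosure*, working paper, SSRN 1987877.
3. M. O. Sayin and T. Başar, *Persuasion-based robust sensor design against attackers with unknown control objectives*, arXiv:1901.10618.
4. M. O. Sayin and T. Başar, *Deception-as-defense framework for cyber-physical systems*, arXiv:1902.01364.
5. M. O. Sayin, E. Akyol and T. Başar, *On the structure of equilibrium strategies in dynamic Gaussian signaling games*, Proc. IEEE Multi-Conference on Systems and Control (2016), 749–754; arXiv:1607.02864.
6. T. Berger, *Rate Distortion Theory*, Prentice-Hall, 1971.
7. M. Beiglböck and D. Lacker, *Denseness of adapted processes among causal couplings*, arXiv:1805.03185.
8. A. S. Holevo, *Statistical decision theory for quantum systems*, J. Multivariate Anal. 3 (1973), 337–394.
9. H. S. Witsenhausen, *A counterexample in stochastic optimum control*, SIAM J. Control 6 (1968), 131–147.
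10. J. D. Williams, *An approximation to the probability integral*, Ann. Math. Statist. 17 (1946), 363–365; G. Pólya, *Remarks on computing the probability integral in one and two dimensions*, Proc. Berkeley Symposium on Mathematical Statistics and Probability, 1949.
11. A. M. Kagan, Yu. V. Linnik and C. R. Rao, *Characterization Problems in Mathematical Statistics*, Wiley, 1973.
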